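# A short proof of the Phan-type theorem for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gramlich proved that a group with a weak Phan system of type $\Delta$ over $\mathbb C$ is a central quotient of the simply connected compact Lie group of type $\Delta$. We give a short proof that treats all Dynkin diagrams at once. It includes a proof of Borovoi's presentation theorem, on which the original argument depends. The two main observations are that commuting quarter-turns of $\mathbb R^3$ have the same axis, and that codimensions of transverse subspaces add.

## 1. The theorem and earlier proofs

Let $\Delta$ be a Dynkin diagram of finite type, not necessarily connected, with vertex set $I$ and $|I|\ge2$. Let $K$ be the simply connected compact semisimple Lie group of type $\Delta$. Fix a maximal torus $T$ and simple roots $\alpha_i$, $i\in I$. Let $K_i\cong \mathrm{SU}(2)$ be the rank one subgroup belonging to $\alpha_i$, and put
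$$T_i=T\cap K_i,\qquad K_J=\langle K_j: j\in J\rangle\quad (J\subseteq I),\qquad K_{ij}=K_{\{i,j\}}.$$
Homomorphisms are not assumed to be continuous.

**Theorem.** *Let $G$ be a group generated by nontrivial subgroups $U_i$, $i\in I$. Suppose that for all $i\ne j$ there is a homomorphism $\varphi_{ij}\colon K_{ij}\to G$ with*
$$\varphi_{ij}(K_i)=U_i,\qquad \varphi_{ij}(K_j)=U_j .$$
*Then there is a surjective homomorphism $F\colon K\to G$ with central kernel such that $F(K_i)=U_i$ for all $i$.*

A *weak Phan system of type $\Delta$ over $\mathbb C$* [Gr, Definition 4.3] is such a family in which the $\varphi_{ij}$ have central kernels. That is, $\langle U_i,U_j\rangle$ is a central quotient of $K_{ij}$ in which $U_i$ and $U_j$ form a standard pair, with long and short roots as prescribed by $\Delta$. The maps $\varphi_{ij}$ are not assumed to agree with one another.

So the Theorem gives the Main Theorem of [Gr] in full. For $\Delta=A_n,B_n,C_n,D_n$ the group $K$ is $\mathrm{SU}_{n+1}(\mathbb C)$, $\mathrm{Spin}_{2n+1}(\mathbb R)$, $\mathrm U_n(\mathbb H)$, $\mathrm{Spin}_{2n}(\mathbb R)$ respectively. For exceptional $\Delta$ it is the simply connected compact group of that type.

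### Earlier proofs

The known proof has two parts.

**The presentation.** The group $K$ is the universal completion of the amalgam of the $K_{ij}$. Borovoi [Bo] proved this by computing with reduced words (see the account in [Gr, §3]), and Kac and Peterson [KP] proved a version for unitary forms of Kac–Moody groups. The proof in [Gr, §3] and [GGH, §3] combines the Iwasawa decomposition, simple connectedness of buildings, Tits' lemma, and a lemma that reconstructs the torus.

**Uniqueness of the amalgam.** Gramlich [Gr, §§4–5] first constructs an "unambiguous" cover of the given amalgam. He then treats $A_3$, $B_3$ and $C_3$. In higher rank he adjoins two groups of corank one and argues by induction, using the presentation and lemmas of Goldschmidt and of Bennett–Shpectorov.

### What is new

The contribution is the proof, which uses none of those results.

1. The presentation is deduced from linear algebra applied to one integer, the codimension of $\mathfrak b\cap\mathrm{Ad}(k)\mathfrak b$ in a Borel subalgebra $\mathfrak b$ (Lemma 3 and Proposition 4). The argument involves no reduced words, braid relations, Bruhat decomposition, buildings or covering theory. It needs no separate reconstruction of the torus.
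2. The covering and classification of amalgams are replaced by one argument about rotations of $\mathbb R^3$ (Lemmas 1 and 2). It does not distinguish types of diagram and uses no subgroup of rank greater than two.

Several ideas are borrowed. Comparing the tori determined by two neighbours of a vertex is due to Bennett and Shpectorov [BS]; see also [Gr, Lemma 5.1]. Normalizing along a tree is used for finite groups in [BHS]. Lemma 3(a) is a form of Tits' gate property [Ti], and Killing orthogonals are used to study the corresponding projection in [CN]. Peak reduction goes back to Whitehead [Wh].

## 2. Standard facts

Let $\mathfrak g=\mathfrak t\oplus\bigoplus_\alpha\mathfrak g_\alpha$ be the root decomposition of the complexified Lie algebra of $K$. Put $\mathfrak n=\bigoplus_{\alpha>0}\mathfrak g_\alpha$ and $\mathfrak b=\mathfrak t\oplus\mathfrak n$. For $k\in K$ and a subspace $\mathfrak a$, write $k\mathfrak a$ for $\mathrm{Ad}(k)\mathfrak a$. Let $\Phi_J$ be the set of roots in the span of the $\alpha_j$, $j\in J$, and put
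$$\mathfrak p_J=\mathfrak b+\sum_{\alpha\in\Phi_J}\mathfrak g_\alpha,\qquad \mathfrak n_J=\sum_{\alpha>0,\ \alpha\notin\Phi_J}\mathfrak g_\alpha,\qquad \mathfrak n_j=\mathfrak n_{\{j\}}.$$
We use the following textbook facts. General references are [Bou], [Hu] and [Kn].

**(F1)** The group $K_J$ is the simply connected compact group of the subdiagram $J$, and $K_I=K$. Its maximal torus $K_J\cap T$ is the direct product of the $T_j$, $j\in J$. If $i\neq j$ are not adjacent, then $K_{ij}=K_i\times K_j$. Every element of $K$ is conjugate into $T$.

**(F2)** There is an automorphism $\omega$ of $K$, the Chevalley involution, that inverts $T$ and preserves every $K_i$.

**(F3)** The spaces $\mathfrak p_J$ and $\mathfrak n_J$ are $K_J$-invariant. For the Killing form, $\mathfrak p_J^\perp=\mathfrak n_J$ and $\mathfrak n^\perp=\mathfrak b$. The ad-nilpotent elements of $\mathfrak b$ are exactly the elements of $\mathfrak n$. The stabilizer of $\mathfrak b$ in $K$ is $T$.

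**(F4)** Every solvable subalgebra of $\mathfrak p_J$ is carried into $\mathfrak b$ by some element of $K_J$.

This is unitary triangularization, which for $\mathrm{SU}(n)$ amounts to Lie's theorem and Gram–Schmidt. In general, factor out the radical of $\mathfrak p_J$, which lies in $\mathfrak b$. The quotient is $\mathrm{Lie}(K_J)\otimes\mathbb C$. Its Borel subalgebras are conjugate [Hu, §16.4], and they are conjugate under $K_J$ by the Iwasawa decomposition. We need (F4) only for $|J|\le2$.

**(F5)** The proper normal subgroups of $\mathrm{SU}(2)$ are central. Every abstract automorphism of $\mathrm{SO}(3)$ is inner.

We recall the reason for the last statement. Involutions of $\mathrm{SO}(3)$ correspond to points of the real projective plane, and distinct involutions commute exactly when their axes are perpendicular. So an automorphism induces a collineation preserving perpendicularity. By the fundamental theorem of projective geometry, this collineation is induced by a rotation. Since the involutions generate $\mathrm{SO}(3)$, the automorphism is conjugation by that rotation.

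## 3. Making the rank one maps compatible

We call inner automorphisms of $K_i$ *rotations*, since they form the group $\mathrm{SO}(3)$ acting on $\mathrm{Lie}(K_i)\cong\mathbb R^3$. Conjugation by $t\in T$ is the rotation about the axis $\mathrm{Lie}(T_i)$ through the angle $\arg\alpha_i(t)$. If $j$ is adjacent to $i$, then $\alpha_i$ is nontrivial on the circle $T_j$, so $T_j$ induces every rotation about this axis.

**Lemma 1.** *If $f,f'\colon K_i\to U$ are homomorphisms onto a nontrivial group $U$, then $f=f'\circ\theta$ for a unique rotation $\theta$.*

*Proof.* By (F5), both maps induce isomorphisms $\mathrm{SO}(3)\to U/Z(U)$, and there is exactly one rotation $\theta$ for which $f$ and $f'\circ\theta$ agree modulo $Z(U)$. Then $x\mapsto f(x)f'(\theta x)^{-1}$ is a homomorphism into $Z(U)$. It is trivial because $K_i$ is perfect. ∎

Call homomorphisms $f_i\colon K_i\to G$ *compatible* if, whenever $|J|\le2$, the $f_j$ with $j\in J$ extend to a common homomorphism $f_J\colon K_J\to G$.

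**Lemma 2.** *Under the hypotheses of the Theorem, there are compatible homomorphisms $f_i\colon K_i\to G$ with $f_i(K_i)=U_i$.*

*Proof.* If $i\neq j$ are not adjacent, then $K_{ij}=K_i\times K_j$, so $U_i$ and $U_j$ commute. Compatibility is therefore automatic for such pairs.

Since $\Delta$ is a forest, we can order $I$ so that each vertex has at most one earlier neighbour. We choose the maps in this order. Let $l$ be the next vertex. If it has no earlier neighbour, take any surjective homomorphism $f_l\colon K_l\to U_l$. Otherwise let $j$ be its earlier neighbour, and put $\varphi=\varphi_{jl}$. If no neighbour of $j$ precedes $l$, replace $f_j$ by $\varphi|_{K_j}$ and put $f_l=\varphi|_{K_l}$.

In the remaining case $j$ has a neighbour $i$ preceding $l$, and $i$ is not adjacent to $l$. By Lemma 1, $f_j=\varphi\circ\theta$ for a rotation $\theta$ of $K_j$. Let $\rho$ be a quarter-turn about $\mathrm{Lie}(T_j)$, and put $\rho'=\theta^{-1}\rho\theta$. Choose $a\in T_i$ and $b\in T_l$ that both induce $\rho$ on $K_j$. For $x\in K_j$ we have
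$$f_i(a)f_j(x)f_i(a)^{-1}=f_j(\rho x),\qquad \varphi(b)f_j(x)\varphi(b)^{-1}=\varphi(\rho\theta x)=f_j(\rho'x).$$
The elements $f_i(a)\in U_i$ and $\varphi(b)\in U_l$ commute. By the uniqueness in Lemma 1, $\rho$ and $\rho'$ commute. The only line preserved by a quarter-turn is its axis, so $\rho$ and $\rho'$ have the same axis. Thus $\theta$ preserves the line $\mathrm{Lie}(T_j)$.

If $\theta$ fixes this line pointwise, it is conjugation by an element of $T$. If it reverses the line, it is such a conjugation composed with $\omega$. In both cases $\theta$ extends to an automorphism $\Theta$ of $K_{jl}$ that preserves $K_l$. Then $\varphi\circ\Theta$ extends $f_j$ and maps $K_l$ onto $U_l$. Let $f_l$ be its restriction to $K_l$. ∎

## 4. A height function

Define the *height* of $k\in K$ by
$$h(k)=\dim\mathfrak b-\dim(\mathfrak b\cap k\mathfrak b).$$
By (F3), $h(k)=0$ if and only if $k\in T$.

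**Lemma 3.** *Let $J\subseteq I$ be nonempty.*

(a) *Every coset $K_Jk$ contains an element $g$ such that*
$$(\mathfrak b\cap g\mathfrak b)+\mathfrak n_J=\mathfrak b \tag{1}$$
*and*
$$h(xg)=h(x)+h(g)\quad\text{for all }x\in K_J. \tag{2}$$

(b) *If $x\in K_J\setminus T$, then $h(ux)<h(x)$ for some $j\in J$ and $u\in K_j$.*

*Proof.* (a) Apply (F4) to the solvable algebra $k\mathfrak b\cap\mathfrak p_J$. This gives $g\in K_Jk$ with
$$g\mathfrak b\cap\mathfrak p_J\subseteq\mathfrak b. \tag{3}$$
The elements of $g\mathfrak n$ are ad-nilpotent, so $g\mathfrak n\cap\mathfrak p_J\subseteq\mathfrak n$. Taking orthogonal complements gives $g\mathfrak b+\mathfrak n_J\supseteq\mathfrak b$. Since $\mathfrak n_J\subseteq\mathfrak b$, this proves (1).

Let $x\in K_J$. Then $\mathfrak n_J\subseteq x^{-1}\mathfrak b\subseteq\mathfrak p_J$. The subspaces $\mathfrak b\cap g\mathfrak b$ and $\mathfrak b\cap x^{-1}\mathfrak b$ have codimensions $h(g)$ and $h(x)$ in $\mathfrak b$. By (1) they span $\mathfrak b$, so their intersection has codimension $h(g)+h(x)$. By (3) this intersection is $g\mathfrak b\cap x^{-1}\mathfrak b$, which has the same dimension as $xg\mathfrak b\cap\mathfrak b$. This proves (2).

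(b) Suppose that $x\in K_J$ admits no such $u$. We show that the subalgebra $\mathfrak a=\mathfrak b\cap x\mathfrak b$ equals $\mathfrak b$, so that $x\in T$.

For $j\in J$, apply (a) to the coset $K_jx$, and write $x=vg$ with $v\in K_j$. Then $h(x)=h(v)+h(g)$, while $h(g)\ge h(x)$ by assumption. Hence $v\in T$, and applying $v$ to (1) gives
$$\mathfrak a+\mathfrak n_j=\mathfrak b\qquad(j\in J). \tag{4}$$

Let $V$ be the image of $\mathfrak a\cap\mathfrak n$ in
$$\mathfrak n/[\mathfrak n,\mathfrak n]\cong\bigoplus_{i\in I}\mathfrak g_{\alpha_i}.$$
It is stable under $\mathfrak a$, and $\mathfrak n$ acts trivially on this quotient. By (4), $V$ is stable under $\mathfrak b$, and in particular under $\mathfrak t$. So $V$ is the sum of some of the lines $\mathfrak g_{\alpha_i}$. In fact every line occurs:

- If $i\notin J$, then $\mathfrak g_{\alpha_i}\subseteq\mathfrak n_J=x\mathfrak n_J\subseteq\mathfrak a$.
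- If $i\in J$ and $\mathfrak g_{\alpha_i}$ did not occur, we would have $\mathfrak a\cap\mathfrak n\subseteq\mathfrak n_i$. But (4) gives $(\mathfrak a\cap\mathfrak n)+\mathfrak n_i=\mathfrak n$.

A subalgebra of the nilpotent Lie algebra $\mathfrak n$ that maps onto $\mathfrak n/[\mathfrak n,\mathfrak n]$ is all of $\mathfrak n$. Hence $\mathfrak n\subseteq\mathfrak a$, and (4) gives $\mathfrak a=\mathfrak b$. ∎

## 5. Extending compatible maps

**Proposition 4** (Borovoi's theorem). *Compatible homomorphisms $f_i\colon K_i\to G$ into any group $G$ extend to a homomorphism $F\colon K\to G$.*

*Proof.* A *path* is a sequence of vertices $k_0,\dots,k_m\in K$ with labels $i_1,\dots,i_m\in I$ such that $u_r=k_rk_{r-1}^{-1}\in K_{i_r}$ for each $r$. Its *value* is
$$f_{i_m}(u_m)\cdots f_{i_1}(u_1)\in G.$$
It is a *$J$-path* if all its labels lie in $J$. For $|J|\le2$ the value of a $J$-path is $f_J(k_mk_0^{-1})$, and so depends only on the endpoints.

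It suffices to show that every path from $1$ to $1$ has value $1$. Indeed, the $K_i$ generate $K$, and the rule $u_m\cdots u_1\mapsto f_{i_m}(u_m)\cdots f_{i_1}(u_1)$ is then a well-defined homomorphism.

Take a path from $1$ to $1$, and let $M$ be the greatest height of a vertex. We use induction on $M$ and, for fixed $M$, on the number of indices $r$ with $h(k_r)=M$.

Suppose $M=0$. Then all vertices lie in $T$, so $u_r\in T_{i_r}$. The groups $f_i(T_i)$ commute with one another by compatibility, and $T$ is the direct product of the $T_i$. So the maps $f_i|_{T_i}$ extend to a homomorphism on $T$, and the value is $1$.

Suppose $M>0$. Let $k_r$ be the first vertex of height $M$, so that $0<r<m$. Put $J=\{i_r,i_{r+1}\}$. The vertices $k_{r-1},k_r,k_{r+1}$ lie in one coset $K_Jg$, where we choose $g$ as in Lemma 3(a). By (2),
$$h(g)\le h(k_{r-1})<M.$$

We claim that every element $xg\in K_Jg$ of height at most $M$ is joined to $g$ by a $J$-path whose vertices after the first all have height less than $M$. As long as $x\notin T$, Lemma 3(b) gives a step that lowers $h(x)$, and hence lowers $h(xg)$ by (2). Once $x$ lies in $K_J\cap T=\prod_{j\in J}T_j$, at most two further steps at height $h(g)$ lead to $g$. This proves the claim.

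Now replace the segment $k_{r-1},k_r,k_{r+1}$ by such a path from $k_{r-1}$ to $g$, followed by the reverse of such a path from $k_{r+1}$ to $g$. The old and new segments are $J$-paths with the same endpoints, so the value is unchanged. We have removed one vertex of height $M$ and inserted only vertices of smaller height. By induction the value is $1$. ∎

## 6. Proof of the Theorem

Lemma 2 and Proposition 4 give a homomorphism $F\colon K\to G$ extending the $f_i$. It satisfies $F(K_i)=U_i$, so it is surjective.

Let $t\in T\cap\ker F$. Then $f_i(txt^{-1})=f_i(x)$ for all $i$ and all $x\in K_i$. By the uniqueness in Lemma 1, $t$ centralizes every $K_i$, so $t$ is central in $K$. Every element of $\ker F$ is conjugate to an element of $T\cap\ker F$ by (F1). Hence $\ker F$ is central. ∎
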